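\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boS}{\mathcal{S}}
\renewcommand{\phi}{\varphi}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The half-space property for critical graphs in $\H^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypersurface of $\H^n\times\R$ is critical if it has constant mean curvature
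$(n-1)/n$. We prove that all entire critical graphs have the half-space property
if and only if $n\le3$. The positive result holds in every Killing submersion
over a complete $3$-manifold with $\Ric\ge-2$. For each $n\ge4$, we construct two
disjoint entire critical graphs at bounded distance which are not vertical
translates of each other. We also prove that a complete critical hypersurface of
$\H^3\times\R$ transverse to the vertical direction is an entire graph.
\end{abstract}

\section{Introduction}

A constant mean curvature (cmc) hypersurface $\Sigma$ has the half-space property
if its translates are the only properly immersed hypersurfaces with the same mean
curvature that stay on one side of it. The model is the theorem of Hoffman and
Meeks \cite{HoMe} for planes in $\R^3$. The property already fails for
hyperplanes of $\R^4$, where the catenoid lies in a slab, and the general theorems
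of \cite{Maz1,RSS,CMMR} assume that $\Sigma$ is parabolic.

Entire graphs of critical mean curvature are an exception to this rule. Daniel,
Meeks and Rosenberg \cite{DMR} proved the property for all entire minimal graphs
of the Heisenberg space, parabolic or not. For cmc $1/2$ in $\H^2\times\R$, it was
proved for the rotational graph by Nelli and Sa Earp \cite{NeSa}, for its
deformations by Cartier and Hauswirth \cite{CaHa}, and for all entire graphs by
Mazet \cite{Maz2}, who also treats the spaces $\E(-1,\tau)$.

Mazet's proof goes through Daniel's correspondence with minimal surfaces of the
Heisenberg space, which has no analogue for hypersurfaces. In $\H^n\times\R$, the
critical mean curvature is $(n-1)/n$. Bessa, Lira and Medeiros \cite{BLM} derived
half-space results there from mean curvature estimates, but we know of no
half-space theorem for general entire critical graphs when $n\ge3$.

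We settle the question in all dimensions (Theorems~\ref{th:half} and
\ref{th:counter}).
\begin{quote}
\textbf{Theorem A.} Let $\Sigma$ be an entire cmc $2/3$ graph in $\H^3\times\R$.
A connected properly immersed cmc $2/3$ hypersurface contained in the mean convex
side of $\Sigma$ is a vertical translate of $\Sigma$.

For every $n\ge4$, there is an entire cmc $(n-1)/n$ graph in $\H^n\times\R$ whose
mean convex side contains another one, at bounded vertical distance, which is not
a vertical translate of it.
\end{quote}

The first part also holds on the other side of $\Sigma$, with the usual
orientation hypothesis. It holds in any Killing submersion over a complete manifold
of dimension $n\le3$ with $\Ric\ge-(n-1)$, and the case $n=2$ contains Mazet's
theorem. If the base is diffeomorphic to $\R^3$ and has bounded geometry, it is
enough that its scalar curvature be at least $-6$.

A second basic fact about critical surfaces is that complete multigraphs are
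entire graphs \cite{HRS,DaHa,MaRo}. We extend it to dimension three
(Theorem~\ref{th:complete}).
\begin{quote}
\textbf{Theorem B.} A connected complete immersed cmc $2/3$ hypersurface of
$\H^3\times\R$ which is transverse to the vertical direction is an entire graph.
\end{quote}
We do not know whether Theorem B holds for $n\ge4$.

Our approach is to study $\Sigma$ with the weight $\nu^2$, where $\nu$ is the angle
function. The half-space property holds when this weighted manifold is parabolic.
Its capacities are controlled, for all entire critical graphs at once, by the
isoperimetric deficit $|\partial B_r|-(n-1)|B_r|$ of the base. In $\H^n$, the
deficit is bounded for $n=2$, linear for $n=3$ and exponential for $n\ge4$, and
linear growth is just enough. For $n\ge4$, there is room for an entire critical
graph invariant under a free Kleinian group. The weighted manifold then has
non-constant bounded harmonic functions, and we integrate them to cmc graphs.

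Several ideas come from earlier work. The flux identity on a domain of small
deficit is the one used by Giusti \cite{Giu} for extremal domains. The integral
comparison of two graphs follows Collin and Krust \cite{CK}. Weighting by the
square of a positive solution is the Liouville method of \cite{BCN,AC}; see
\cite{MPR} for parabolic stable cmc surfaces. The proof of Theorem B starts as in
\cite{HRS}. The subsolution used for $n\ge4$ is modelled on Nayatani's metrics
\cite{Nay}, and was suggested by the link between Cheeger constants and Yamabe
invariants \cite{HMR}. The bounded harmonic functions come from an argument of
Lyons and Sullivan \cite{LS}.

Section~\ref{sec:def} fixes the setting and Section~\ref{sec:estim} contains the
capacity estimates. The half-space theorem is proved in Section~\ref{sec:half},
from an exterior estimate established in Section~\ref{sec:ext}. Theorem B is proved
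in Section~\ref{sec:complete}, and the counterexamples are built in
Section~\ref{sec:counter}. Appendix~\ref{app:a} gathers some computations and
Appendix~\ref{app:b} constructs two barriers.

\section{Entire critical graphs}\label{sec:def}

\subsection{The ambient spaces}

Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$ and let
$Y$ be a smooth vector field on $M$. We consider $E=M\times\R$ with the metric
$$
g_M+(\dd z+Y^\flat)^2 .
$$
The projection $\pi:E\to M$ is a Killing submersion with unit Killing field
$\xi=\partial_z$, and every such submersion whose fibers are lines has this form.
The products correspond to $Y=0$, and the spaces $\E(-1,\tau)$ are examples with
$M=\H^2$. We write $\widetilde V$ for the horizontal lift of a vector $V$, and
$\Sigma+t$ for the vertical translate of $\Sigma$ by $t$.

\subsection{The mean curvature of graphs}

For a function $u$ on a domain of $M$, we put
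$$
Gu=\nabla u+Y,\qquad W_u=\sqrt{1+|Gu|^2},\qquad X_u=\frac{Gu}{W_u}.
$$
The upward unit normal of the graph of $u$ is $N_u=\xi/W_u-\widetilde{X_u}$, and
the angle function is $\nu=(N_u,\xi)=1/W_u$. We drop the index $u$ when there is no
ambiguity. The graph has constant mean curvature $H$ if and only if
\begin{equation}\label{eq:cmc}
\Div X_u=h,\qquad h=nH,
\end{equation}
and $\nu$ is then a Jacobi function (see \cite[Appendix A]{Maz2}). We always assume
$h>0$, so the mean convex side is the upper one.

We use three standard facts about \eqref{eq:cmc}.
\begin{itemize}
\item The comparison principle and the strong maximum principle hold.
\item A locally bounded family of solutions is precompact in $C^\infty_{loc}$.
This follows from Korevaar's gradient estimate \cite{Kor}. The version in
\cite[Proposition 2]{Maz2} only uses that $\nu$ is a Jacobi function and local
bounds on the geometry of $E$, so it applies here.
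\item The Dirichlet problem is solvable on small geodesic balls. This is \cite{DL}
for smooth data, and continuous data follow from the first two facts.
\end{itemize}
Hence Perron's method applies. Consider a non-empty, locally bounded family of
continuous subsolutions on an open set. If it is stable under taking maxima and
under replacement by the solution in small balls, its supremum is a smooth
solution.

\subsection{Entire critical graphs}\label{sec:examples}

We call a solution, or its graph, \emph{critical} when $h=n-1$, and \emph{entire}
when it is defined on all of $M$. Let $a_0(r)$ and $v_0(r)$ be the boundary area
and the volume of a ball of radius $r$ in $\H^n$. The deficit $D_0=a_0-(n-1)v_0$
satisfies
\begin{equation}\label{eq:D0}
D_0(0)=0,\qquad D_0'(r)=(n-1)\,|\mathbb S^{n-1}|\,e^{-r}\sinh^{n-2}r .
\end{equation}
Thus $D_0>0$ for $r>0$, and $X_u=(1-D_0/a_0)\,\partial_r$ defines a rotational
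entire critical graph in $\H^n\times\R$.

In $\H^3$, let $\rho$ be the distance to a geodesic and $t$ the abscissa along it.
For each $a\in\R$, the function
\begin{equation}\label{eq:cyl}
u=at+\int_0^\rho\tanh s\,\sqrt{\cosh^2s+a^2}\,\dd s
\end{equation}
is an entire critical solution. Corollary~\ref{cor:ovals} gives further examples.

Let $\Sigma'$ be a cmc $H$ hypersurface below an entire graph $\Sigma$. As in
\cite{Maz2}, $\Sigma'$ is \emph{well oriented} if its mean curvature vector points
into the region between $\Sigma$ and $\Sigma'$, at the points that bound this
region.

\begin{defn}
An entire cmc $H$ graph $\Sigma$ has the \emph{half-space property} if every
connected properly immersed cmc $H$ hypersurface which is above $\Sigma$, or is
below $\Sigma$ and well oriented, is a vertical translate of $\Sigma$.
\end{defn}

\section{Capacity estimates}\label{sec:estim}

\subsection{The isoperimetric deficit}

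Let $\Sigma$ be the graph of an entire solution of \eqref{eq:cmc}. We identify
functions on $M$ with functions on $\Sigma$. By \eqref{eq:A1}, their weighted
energy is
$$
\boE(\chi)=\int_\Sigma\nu^2|\nabla_\Sigma\chi|^2\,\dd A
=\int_M\nu\,\big(|\nabla\chi|^2-(X,\nabla\chi)^2\big).
$$

\begin{defn}
The graph $\Sigma$ is \emph{$\nu$-parabolic} if there are compactly supported
Lipschitz functions $\chi_k:M\to[0,1]$ such that $|\nabla\chi_k|\le1$, each compact
set lies in $\{\chi_k=1\}$ for large $k$, and $\boE(\chi_k)\to0$.
\end{defn}

The next criterion involves only the base.

\begin{lem}\label{lem:deficit}
Let $\rho:M\to[0,\infty)$ be a proper Lipschitz function, and put
$$
D(t)=|\partial\{\rho<t\}|-h\,|\{\rho<t\}| .
$$
If $D(t)\le Ct$ for almost every large $t$, then every entire solution of
\eqref{eq:cmc} has a $\nu$-parabolic graph.
\end{lem}

\begin{proof}
Let $\eta=\nabla\rho/|\nabla\rho|$. For almost every $t$, the divergence theorem
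and \eqref{eq:cmc} give
$$
\int_{\{\rho=t\}}\big(1-(X,\eta)\big)=D(t).
$$
Let $\chi_k=\phi_k(\rho)$, where $\phi_k(t)$ equals $1$ for $t\le k$, equals
$2-\log t/\log k$ on $[k,k^2]$, and vanishes for $t\ge k^2$. Since $\nu\le1$ and
$1-(X,\eta)^2\le2(1-(X,\eta))$, the coarea formula yields
$$
\boE(\chi_k)\le2\,\mathrm{Lip}(\rho)\int_k^{k^2}\phi_k'(t)^2D(t)\,\dd t
\le\frac{2C\,\mathrm{Lip}(\rho)}{\log k}.
$$
The other two conditions hold for large $k$.
\end{proof}

\subsection{Bases of dimension at most three}

\begin{prop}\label{prop:parab}
Assume that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $n\le3$ and $\Ric_M\ge-(n-1)$.
\item[(b)] $M$ is diffeomorphic to $\R^3$, has bounded curvature and positive
injectivity radius, and its scalar curvature is at least $-6$.
\end{enumerate}
Then every entire critical graph in $E$ is $\nu$-parabolic.
\end{prop}

\begin{proof}
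(a) Let $\rho$ be the distance to a point, and let $a(t)$ and $v(t)$ be the boundary
area and the volume of $\{\rho<t\}$. The Bishop--Gromov theorem gives
$a/v\le a_0/v_0$ and $v\le v_0$. Since $D_0>0$, we get
$$
D=v\Big(\frac av-(n-1)\Big)\le v\,\frac{D_0}{v_0}\le D_0 .
$$
By \eqref{eq:D0}, $D_0\le2\pi$ if $n=2$ and $D_0\le4\pi t$ if $n=3$. So
Lemma~\ref{lem:deficit} applies.

(b) If an entire critical graph exists, then $|\partial\Omega|\ge2|\Omega|$ for all
bounded $\Omega$. Bounded geometry gives $|\partial\Omega|\ge c|\Omega|^{2/3}$ for
small volumes. So the isoperimetric profile $I$ tends to infinity and $1/I$ is
integrable at $0$. Under these two conditions, Xu \cite[Theorem 1.2]{Xu} proves
that the weak inverse mean curvature flow from a small ball has a proper solution
$\rho$. We extend it by $0$ in the ball.

We use the following results of Huisken and Ilmanen \cite{HI}. The function $\rho$
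is Lipschitz (Theorem 3.1 there). The surfaces $S_t=\partial\{\rho<t\}$ are
connected (Lemma 4.2), and their area satisfies $a'=a$. For almost every $t$, their
weak mean curvature is $\kappa=|\nabla\rho|>0$. Finally, the Geroch formula
(Section 5; see \cite{LN} for this hyperbolic form) says that
$$
\sqrt{a(t)}\,\Big(16\pi-\int_{S_t}(\kappa^2-4)\Big)
$$
is non-decreasing. In particular, $\int_{S_t}(\kappa^2-4)\le C$.

By the coarea formula, $v(t)-v(1)\ge\int_1^t\int_{S_s}1/\kappa$. Moreover,
$$
\frac{\kappa^2-4}8-\Big(1-\frac2\kappa\Big)
=\frac{(\kappa-2)^2(\kappa+4)}{8\kappa}\ge0 .
$$
Therefore $D(t)-D(1)\le\int_1^t\int_{S_s}(1-2/\kappa)\le Ct/8$, and
Lemma~\ref{lem:deficit} applies again.
\end{proof}

\begin{rem}\label{rem:four}
For the rotational graph of $\H^n\times\R$ with $n\ge4$, \eqref{eq:D0} shows that
$\nu$ is comparable to $e^{-r}$. The energy of a radial function is then comparable
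to $\int\chi'(r)^2e^{(n-4)r}\dd r$. So this particular graph is still
$\nu$-parabolic for $n=4$.
\end{rem}

\section{The half-space theorem}\label{sec:half}

Here we prove the following theorem, using Proposition~\ref{prop:ext} of the next
section.

\begin{thm}\label{th:half}
A $\nu$-parabolic entire cmc graph has the half-space property. In particular, under
either hypothesis of Proposition~\ref{prop:parab}, every entire critical graph in
$E$ has the half-space property.
\end{thm}

Let $\Sigma$ be the graph of $u$, and let $\Sigma'$ be a connected properly immersed
hypersurface above $\Sigma$ with the same mean curvature. The other side is treated
in Remark~\ref{rem:below}. After adding a constant to $u$, the infimum of $z-u$ on
$\Sigma'$ is $0$. If it is attained, the strong maximum principle gives
$\Sigma'=\Sigma$. So we assume that it is not attained, and we look for a
contradiction.

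\subsection{Construction of the barrier}

Define the lower envelope of $\Sigma'$ by
$$
u'(x)=\inf\{z\mid(x,z)\in\Sigma'\}\in(u(x),+\infty].
$$
Since $\Sigma'$ is proper, $u'$ is lower semicontinuous. Moreover $\inf(u'-u)=0$.

\begin{lem}\label{lem:compare}
Let $w$ be a solution of \eqref{eq:cmc} on a bounded domain $\Omega$, continuous on
$\overline\Omega$. If $w\le u'$ on $\partial\Omega$, then $w\le u'$ in $\Omega$.
\end{lem}

\begin{proof}
Otherwise $w-u'$ has a maximum $c>0$, attained on a compact subset of $\Omega$. Over
a point of this set, the graph of $w-c$ touches $\Sigma'$ from below. The mean
curvature of $\Sigma'$ for the upward normal is $\pm H\le H$. By the strong maximum
principle, $\Sigma'$ contains the graph of $w-c$ near this point. So the set is also
open, which is impossible.
\end{proof}

Let $B\subset B'$ be small concentric closed geodesic balls of radii $r_0$ and
$2r_0$, and let $U=M\setminus B$. There is $\delta\in(0,1)$ such that
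$u'\ge u+\delta$ on $B'$. Appendix~\ref{app:b} gives a continuous subsolution $\psi$
on $U$ and a number $\eps\in(0,1/2]$ such that
$$
u\le\psi\le u+\delta,\qquad\psi=u\ \text{ outside }B',\qquad
\psi\ge u+2\eps\ \text{ near }\partial B .
$$

Let $\boS$ be the family of continuous subsolutions on $U$ that lie between $u$ and
$\min(u',u+1)$. It contains $\psi$ and is stable under maxima. By
Lemma~\ref{lem:compare} and the comparison principle, it is stable under replacement
in small balls. So $w=\sup\boS$ is a solution of \eqref{eq:cmc} on $U$, and
$\psi\le w\le u'$.

\subsection{Proof of the half-space theorem}

We have $w\ge u$ on $U$ and $w\ge u+2\eps$ near $\partial B$. By
Proposition~\ref{prop:ext}, $w\ge u+\eps$ on all of $U$. Hence
$u'-u\ge\min(\eps,\delta)$ on $M$. This contradicts $\inf(u'-u)=0$, and
Theorem~\ref{th:half} is proved.

\begin{rem}\label{rem:below}
If $\Sigma'$ is below $\Sigma$, we use its upper envelope and the infimum of a family
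of supersolutions, and all inequalities are reversed. The barrier of
Appendix~\ref{app:b} and Proposition~\ref{prop:ext} are given for both signs. The
orientation hypothesis is needed only when a graph touches $\Sigma'$ from above. It
says that the mean curvature vector of $\Sigma'$ points upward at the contact point,
so the strong maximum principle applies.
\end{rem}

\section{An exterior estimate}\label{sec:ext}

\begin{prop}\label{prop:ext}
Let $u$ be an entire solution of \eqref{eq:cmc} with a $\nu$-parabolic graph
$\Sigma$. Let $B$ be a closed geodesic ball and $0<\eps\le1/2$. Let $w$ be a solution
on $U=M\setminus B$, and let $v$ be either $w-u$ or $u-w$. If $v\ge0$ on $U$ and
$v\ge2\eps$ near $\partial B$, then $v\ge\eps$ on $U$.
\end{prop}

\begin{proof}
Put $d=|N_w-N_u|$ and $U_k=\{v<\eps\chi_k\}$. The function $(\eps\chi_k-v)^+$ is
Lipschitz with compact support in $U$. We use it to test $\Div(X_w-X_u)=0$, and
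obtain
$$
\int_{U_k}(X_w-X_u,\nabla v)=\eps\int_{U_k}(X_w-X_u,\nabla\chi_k).
$$
By \eqref{eq:A2} and \eqref{eq:A3},
$$
\frac12\int_{U_k}W_u\,d^2\le\eps\int_{U_k}d\,|\nabla_\Sigma\chi_k|
+\frac\eps2\int_{U_k}d^2 .
$$
Since $\eps\le1/2$ and $W_u\ge1$, the last term is at most half of the left-hand
side. The Cauchy--Schwarz inequality then gives
$$
\int_{U_k}W_u\,d^2\le16\eps^2\,\boE(\chi_k).
$$
Letting $k\to\infty$, we find that $d=0$, and hence $\nabla v=0$, on $\{v<\eps\}$. So
$v$ is constant on each component of this set. Such a component stays away from $B$,
so it is open and closed in $M$. Since $M$ is connected, $\{v<\eps\}$ is empty.
\end{proof}

\section{Complete graphs in $\H^3\times\R$}\label{sec:complete}

\begin{thm}\label{th:complete}
Let $\Sigma$ be a connected complete immersed cmc $2/3$ hypersurface of
$\H^3\times\R$, transverse to $\xi$. Then $\Sigma$ is an entire graph.
\end{thm}

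After a reflection in a horizontal slice, the mean curvature vector points upward.
We write $N=\nu\xi-X$ with $\nu>0$. Locally, $\Sigma$ is the graph of a solution $u$
of \eqref{eq:cmc} with $h=2$, and $X=X_u$.

\subsection{Vertical limits}

Since $\nu$ is a positive Jacobi function, $\Sigma$ is stable. Chodosh and Li
\cite{ChLi} proved that complete two-sided stable minimal hypersurfaces of $\R^4$ are
flat. So the usual blow-up argument bounds the shape operator $A$ of $\Sigma$.
Elliptic estimates for the Jacobi equation then give $|\nabla_\Sigma\nu|\le C\nu$.
For a hypersurface with boundary, both bounds hold at distance at least $1$ from the
boundary. By \eqref{eq:A4}, there is a constant $C_1$ such that, on every local
graph,
\begin{equation}\label{eq:lip}
|\nabla X|\le C_1,\qquad|\nabla\nu|\le C_1 ,
\end{equation}
where the derivatives are taken in $\H^3$.

\begin{lem}\label{lem:limit}
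Let $p_k\in\Sigma$ satisfy $\nu(p_k)\to0$, $\pi(p_k)\to x$ and $X(p_k)\to X_0$.
Translate $\Sigma$ vertically so that $p_k$ has height $0$. These pointed
hypersurfaces converge smoothly to $S\times\R$, where $S$ is the horosphere through
$x$ with outer normal $X_0$.
\end{lem}

\begin{proof}
On a subsequential limit, $\nu\equiv0$ by the Harnack inequality. So the limit is
$S\times\R$, where $S$ is a complete immersed cmc $1$ surface of $\H^3$, which we may
take simply connected. The functions $\nu/\nu(p_k)$ subconverge to a positive Jacobi
function, so $S\times\R$ is stable. Testing with functions
$\phi(x)\theta(z/L)$ and letting $L\to\infty$ shows that $S$ is stable.

The Jacobi operator of $S$ is $\Delta-2K$, and $K\le0$. By \cite{FCS}, $K\equiv0$. So
$S$ is umbilical, and it is a horosphere (this is da Silveira's theorem \cite{Sil}).
It is determined by $x$ and $X_0$, so the whole sequence converges.
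\end{proof}

\subsection{A graph over a slab}

Suppose that $\Sigma$ is not an entire graph. Fix $p\in\Sigma$, and let $B$ be the
largest open ball centered at $\pi(p)$ over which a neighborhood of $p$ is the graph
of a function $u$. There is a point $x_0\in\partial B$ near which this graph does not
extend in $\Sigma$. Since $A$ is bounded, $\nu\to0$ at $x_0$. Let $c$ be the radius of
$B$ ending at $x_0$. By \eqref{eq:lip}, $X$ converges along $c$ to a unit vector
$X_0$. Let $S$ be the horosphere given by Lemma~\ref{lem:limit}.

The horosphere $S$ is tangent to $\partial B$ at $x_0$. Otherwise it contains a short
curve from $x_0$ that enters $B$ transversally. By Lemma~\ref{lem:limit}, this curve
is a $C^1$ limit of projections of curves of $\Sigma$ which start over points of $c$
and on which $\nu\to0$. These projections stay in $B$, so the curves lie on the graph
of $u$. Then $\nu$ vanishes at a point of $B$, which is absurd.

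Let $b$ be the Busemann function with $S=\{b=0\}$ and $\nabla b(x_0)=X_0$. Put
$Z=\nabla b$, so that $\Div Z=2$. We use coordinates $(y,b)\in\R^2\times\R$ in which
the metric is $\dd b^2+e^{2b}|\dd y|^2$ and $x_0=(0,0)$. The radius $c$ lies on the
line $y=0$.

Since $\Sigma$ is complete, there are two cases. Either $b<0$ on $c$ and
$u\to+\infty$ at $x_0$, or $b>0$ on $c$ and $u\to-\infty$. We treat the first case.
The second is identical once the inequalities on $b$ and $z$ are reversed.

\begin{lem}\label{lem:slab}
There is $\delta'>0$ such that $\Sigma$ contains a graph over the slab
$\{-\delta'<b<0\}$, on which $|X-Z|\le C_1|b|$.
\end{lem}

\begin{proof}
The map $(y,z):\Sigma\to\R^3$ is a local diffeomorphism where $(X,Z)>0$. We apply
Lemma~\ref{lem:limit} along $c$. For each $R$, there is $z_R$ such that $\Sigma$
contains a piece
$$
\{b=\beta(y,z)\mid |y|<R,\ z>z_R\}
$$
which meets the graph of $u$ along $c$. On it, $\beta\to0$ and $X-Z\to0$ uniformly as
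$z\to\infty$. These pieces agree on their overlaps, and $\beta_z=\nu/(X,Z)>0$. So
$\Sigma$ contains a graph over a one-sided neighborhood of the whole horosphere $S$,
contained in $\{b<0\}$, and $X-Z\to0$ along $S$.

Fix $\delta$ with $C_1\delta<1/2$. We continue this graph along each line
$y=\mathrm{const}$ as far as possible, stopping at $b=-\delta$. We obtain a graph over
an open set $\{b_-(y)<b<0\}$, where $b_-\ge-\delta$ is upper semicontinuous. Since
$Z$ is parallel along these lines, \eqref{eq:lip} gives $|X-Z|\le C_1|b|<1/2$. It
remains to show that $b_-$ is constant.

Let $O=\{b_->-\delta\}$. If $y\in O$, then $\nu\to0$ and $u\to-\infty$ as $b$
decreases to $b_-(y)$. We apply the argument of the first paragraph at this end. It
shows that, near $y$, the graph of $b_-$ is a piece of a horosphere whose outer
normal makes an acute angle with $Z$. So $O$ is open, and over each component $O_1$
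of $O$, the graph of $b_-$ lies on a single horosphere $S'$.

Assume that $S'$ is not a level set of $b$. Then it is a Euclidean sphere in the
half-space model, so $O_1$ is bounded. By upper semicontinuity, $b_-$ attains its
maximum on $\overline{O_1}$. The maximum point lies in $O$, hence in $O_1$. There $S'$
has outer normal $Z$, so it is a level set of $b$, a contradiction.

Thus $b_-$ is constant on $O_1$. By upper semicontinuity $O_1$ is closed, so
$O_1=\R^2$. Hence $b_-$ is constant, whether $O$ is empty or not.
\end{proof}

\subsection{End of the proof}

On the slab of Lemma~\ref{lem:slab}, put $e=1-(X,Z)$. Since $|X|<1$, we have $e>0$ and
$|X-Z|^2\le2e$. Let $\chi(y)$ be a compactly supported Lipschitz function on $\R^2$.
We test $\Div(X-Z)=0$ with $\chi^2(b+\delta')$. There is no boundary term, because
$X-Z\to0$ at $b=0$. So
$$
\int\chi^2e=2\int\chi\,(b+\delta')\,(X-Z,\nabla\chi)
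\le2\delta'\int|\chi|\,|\nabla\chi|\sqrt{2e}.
$$
Hence
$$
\int\chi^2e\le8\delta'^2\int|\nabla\chi|^2=8\delta'^3\int_{\R^2}|D\chi|^2\,\dd y .
$$
The plane is parabolic, so $e\equiv0$. This contradiction proves
Theorem~\ref{th:complete}.

\subsection{More entire graphs}

The theorem yields entire critical graphs which are not among the examples of
Section~\ref{sec:examples}.

\begin{cor}\label{cor:ovals}
For each $\lambda\in(0,1)$, there is an entire critical solution on $\H^3$ with a
critical point where the eigenvalues of the Hessian are proportional to
$(\lambda,1,1)$.
\end{cor}

\begin{proof}
Let $d$ be the distance to a geodesic segment of length $2\ell$ centered at $o$. The
$C^{1,1}$ function $\cosh d$ is a subsolution. Indeed, $\Div X$ equals $2$ along the
segment and $2+\cosh^{-2}d$ beyond its ends. So there is a unique solution
$u_{r,\ell}$ on $\{d<r\}$ with zero boundary values, and it lies between
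$\cosh d-\cosh r$ and $0$. By uniqueness, it depends continuously on $\ell$ and has
the symmetries of the segment. So $o$ is a critical point, with Hessian eigenvalues
$(\alpha,\beta,\beta)$ and $\alpha+2\beta=2$.

For $\ell=0$, we have $\alpha=\beta$. As $\ell\to\infty$, the functions $u_{r,\ell}$
decrease to a solution on a tube. This solution is invariant along the axis, because
the translate by $t$ of the domain of $u_{r,\ell}$ lies in the domain of
$u_{r,\ell+|t|}$. So $\alpha\to0$, and $\alpha=\lambda\beta$ for some $\ell=\ell(r)$.

Now let $r\to\infty$. By the curvature estimate, the graphs of
$u_{r,\ell(r)}-u_{r,\ell(r)}(o)$, pointed at $(o,0)$, subconverge to a complete
critical hypersurface. On it, $\nu\ge0$ and $\nu=1$ at the base point. So $\nu>0$,
and Theorem~\ref{th:complete} applies.
\end{proof}

\section{Counterexamples for $n\ge4$}\label{sec:counter}

Let $n\ge4$ and $o\in\H^n$. Let $\Gamma$ be a torsion-free discrete group of isometries
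of $\H^n$, and let $K$ be the closed convex hull of the orbit $\Gamma o$. We assume that
$\Gamma$ is convex cocompact, that is, $K/\Gamma$ is compact, and that
\begin{equation}\label{eq:poincare}
\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}<\infty\quad\text{for some }0<s<\frac{n-3}2 .
\end{equation}
There are such groups which are free of rank two, hence non-amenable. Take two
translations of length $L$ along orthogonal geodesics through $o$. For large $L$, they
generate a Schottky group with $d(o,\gamma o)\ge(L-C)|\gamma|$, where $|\gamma|$ is the
word length. Then \eqref{eq:poincare} holds as soon as $s(L-C)>\log3$.

\begin{thm}\label{th:counter}
There is a $\Gamma$-invariant entire critical solution $u$ on $\H^n$. If $\Gamma$ is
non-amenable, there is a bounded non-constant function $w$ such that $u+w$ is also an
entire critical solution.
\end{thm}

After adding a constant to $w$, the graph of $u+w$ is strictly above the graph of $u$,
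or strictly below it and well oriented. So the half-space property fails on both
sides. By Remark~\ref{rem:four}, both behaviors occur when $n=4$.

\subsection{Construction of the invariant graph}

We put
$$
f_\gamma=\cosh d(\cdot,\gamma o),\qquad f=\Big(\sum_\gamma f_\gamma^{-s}\Big)^{-1/s}.
$$
The function $f$ is smooth and $\Gamma$-invariant. Let $c$ be the diameter of
$K/\Gamma$. We call $x$ \emph{reduced} if its nearest point $p\in K$ satisfies
$d(p,o)\le c$. Every orbit contains a reduced point. For such an $x$ and for $q\in K$,
the angle at $p$ is at least $\pi/2$, so
\begin{equation}\label{eq:reduced}
\cosh d(x,q)\ge\cosh d(x,p)\cosh d(p,q)\ge e^{-2c}\cosh d(x,o)\cosh d(o,q).
\end{equation}
With \eqref{eq:poincare}, this gives a constant $c_1>0$ such that
\begin{equation}\label{eq:fcomp}
c_1f_{\mathrm{id}}\le f\le f_{\mathrm{id}}\quad\text{at reduced points}.
\end{equation}
So the sets $\{f\le R\}$ are compact modulo $\Gamma$ and stay at bounded distance from
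$K$. Also, $f$ is unbounded, since \eqref{eq:poincare} prevents $\Gamma$ from being
cocompact.

In Appendix~\ref{app:b}, we show that $\lambda f$ is a subsolution for a large constant
$\lambda$. Let $\Omega_k=\{f<k\}$. Perron's method between the subsolution
$\lambda(f-k)$ and the supersolution $0$ gives a solution $u_k$ on $\Omega_k$. It is
$\Gamma$-invariant and vanishes continuously on $\partial\Omega_k$. We have to bound
its oscillation on compact sets independently of $k$.

We say that an open half-space $D$ of $\H^n$ is \emph{free} if $D$ and $K$ have
disjoint closures in $\H^n\cup\partial_\infty\H^n$. Let $\sigma$ be the reflection in
$\partial D$. If $D$ is free, then $D\cap\Omega_k$ is bounded, and $f\circ\sigma\le f$
on $D$. So $u_k\circ\sigma$ is defined on $D\cap\Omega_k$, and it is at most $u_k$ on
the boundary of this set. By comparison,
\begin{equation}\label{eq:reflect}
u_k\circ\sigma\le u_k\quad\text{on }D\cap\Omega_k .
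\end{equation}

\begin{lem}\label{lem:osc}
Let $\rho\ge0$, $R=2e^{2c+\rho}$ and $k>R$. Then $u_k\le\min u_k+\lambda R$ on the
closed ball $\overline B(o,\rho)$.
\end{lem}

\begin{proof}
Let $x\in\Omega_k$ be reduced with $f(x)\ge R$, and let $x'\in\overline B(o,\rho)$. By
\eqref{eq:reduced} and \eqref{eq:fcomp}, we have $\cosh d(x,q)\ge2\cosh d(x',q)$ for
all $q\in K$. This inequality is linear in $q$ in the hyperboloid model, so it extends
to the ideal points of $K$. Hence the half-space of points closer to $x$ than to $x'$
is free, and \eqref{eq:reflect} gives $u_k(x')\le u_k(x)$. By invariance,
\begin{equation}\label{eq:ball}
\max_{\overline B(o,\rho)}u_k\le u_k(x)\quad\text{whenever }R\le f(x)<k .
\end{equation}
Since $f(o)\le1$, it follows that $u_k$ attains its minimum at a point $x_k$ with
$f(x_k)\le R$.

As $\lambda f$ is a subsolution, the strong maximum principle shows that the minimum of
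$u_k-\lambda f$ on $\{f\le R\}$ is attained at a point $x$ with $f(x)=R$. Thus
$u_k(x)\le u_k(x_k)+\lambda R$, and we conclude by \eqref{eq:ball}.
\end{proof}

By Lemma~\ref{lem:osc}, a subsequence of $u_k-\min u_k$ converges to a
$\Gamma$-invariant entire critical solution $u$. This proves the first part of
Theorem~\ref{th:counter}. Moreover, $u\circ\sigma\le u$ on every free half-space. Let
$\Sigma$ be the graph of $u$.

\begin{lem}\label{lem:bounded}
The shape operator of $\Sigma$ is bounded.
\end{lem}

\begin{proof}
Let $x$ be at distance $d>0$ from $K$, and let $\eta$ be the gradient at $x$ of the
distance to $K$. The set $K$ lies in a half-space at distance $d$ from $x$, which is
seen from $x$ as a cone of axis $-\eta$ and half-angle $\theta=\arcsin(1/\cosh d)$.

Let $e$ be a unit vector at $x$ whose angle with $\eta$ is less than $\pi/2-\theta$.
The half-space with inner normal $e$ at $x$ is free, so $(\nabla u,e)\ge0$. Therefore
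$X(x)$ is zero or makes an angle at most $\theta$ with $\eta$.

Suppose that the shape operator is unbounded. A blow-up gives a non-flat minimal
hypersurface of $\R^{n+1}$. By invariance, the distance from $K$ of the blow-up points
tends to infinity. Since $\eta$ is Lipschitz away from $K$, the normal of the limit
stays in a fixed plane, spanned by $\xi$ and the limit of $\eta$. So its shape operator
has rank at most one. Being traceless, it vanishes, a contradiction.
\end{proof}

\subsection{Bounded Jacobi quotients}

By Lemma~\ref{lem:bounded} and elliptic estimates, $\Sigma$ has bounded geometry, and
all derivatives of $\log\nu$ of positive order are bounded. In the rest of this section,
$\nabla$ is the gradient on $\Sigma$. We put
$$
\dd\mu=\nu^2\dd A,\qquad\Div_\mu F=\nu^{-2}\Div_\Sigma(\nu^2F),\qquad
\boL=\Div_\mu\nabla .
$$
Thus $\boL\phi=0$ means that $\nu\phi$ is a Jacobi function. The operator $\boL$
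commutes with $\Gamma$, and its local elliptic estimates are uniform on $\Sigma$.

\begin{lem}\label{lem:harmonic}
If $\Gamma$ is non-amenable, there is a non-constant function $\phi$ on $\Sigma$ with
$\boL\phi=0$ and $|\phi|\le1$.
\end{lem}

\begin{proof}
We recall the argument of \cite{LS}. The heat semigroup $P_t$ of $\boL$ preserves
constants, since the geometry and the drift are bounded. Using a fundamental domain, we
view each $g\in\ell^\infty(\Gamma)$ as a bounded function on $\Sigma$. The averages
$$
g_T=\frac1T\int_1^{T+1}P_tg\,\dd t
$$
are bounded in every $C^m$ norm, and $\boL g_T=(P_{T+1}g-P_1g)/T\to0$. So their limit as
$T\to\infty$ along a fixed ultrafilter is a bounded solution of $\boL\phi=0$. The map
$g\mapsto\phi$ is linear, positive and equivariant, and it fixes $1$. If $\phi$ were
always constant, this map would be an invariant mean on $\Gamma$.
\end{proof}

\subsection{End of the proof}

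Let $\phi$ be given by Lemma~\ref{lem:harmonic}. For small $\eps>0$, we construct $w$
such that $u+w$ is a solution and $|w-\eps\phi|\le C\eps^2$. Such a $w$ is bounded, and
it is non-constant if $\eps$ is small. All constants below are independent of $\eps$, of
$k$ and of the point $x$.

By Appendix~\ref{app:a}, if $|\nabla w|<1/2$, then $u+w$ is a solution if and only if
\begin{equation}\label{eq:pert}
\Div_\mu\big(\nabla w+Q(\nabla w)\big)=0 .
\end{equation}
Here $Q(p)=Q(x,p)$ vanishes to second order at $p=0$, and all its derivatives are
bounded uniformly on $\Sigma$. We multiply $Q$ by a cutoff in $|p|$ which equals $1$ for
$|p|\le\eta_0$. For a small fixed $\eta_0$, we then have, for all $p$,
$$
|D_pQ|\le\tfrac12,\qquad|Q|\le C|p|^2,\qquad|D_xQ|\le C|p| .
$$

Let $\chi_k:\Sigma\to[0,1]$ be smooth and compactly supported, with
$|\nabla\chi_k|\le1$, and such that the sets $\{\chi_k=1\}$ exhaust $\Sigma$. Let $D_k$
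be a smooth bounded domain containing the $1$-neighborhood of $\supp\chi_k$. We solve
$$
\Div_\mu\big(\nabla w_k+\chi_kQ(\nabla w_k)\big)=0\ \text{ in }D_k,\qquad
w_k=\eps\phi\ \text{ on }\partial D_k .
$$
The operator is strongly monotone and uniformly elliptic. So a smooth solution exists,
and $|w_k|\le\eps$ by the maximum principle. The function $w_k/\eps$ solves an equation
with the same structure constants. Hence the interior estimates for such equations
\cite[Chapter 4]{LU} bound the local $C^{1,\alpha}$ norms of $w_k$ on $\supp\chi_k$ by
$C\eps$.

Put $F=\chi_kQ(\nabla w_k)$, so that $\boL w_k=-\Div_\mu F$. Fix $x\in\supp\chi_k$, let
$G$ be the Green function of $\boL$ on $D_k$ with pole $x$, and put
$$
I=\int_{D_k}G\,|\nabla w_k|^2\,\dd\mu .
$$
We claim that
\begin{equation}\label{eq:green}
\int_{D_k}|\nabla G|\,|F|\,\dd\mu\le C(I+\eps^2).
\end{equation}
Let $r_0$ be a small fixed radius. On $\supp\chi_k\setminus B(x,r_0)$, the gradient
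estimate for positive solutions gives $|\nabla G|\le CG$. On $B(x,2r_0)$, $G$ is the sum
of the Green function $G_0$ of this ball and of a non-negative solution. So
$|\nabla G|\le|\nabla G_0|+CG$ on $B(x,r_0)$, and
$\int_{B(x,r_0)}|\nabla G_0|\,\dd\mu\le C$. Since $|F|\le C|\nabla w_k|^2$ and
$|F|\le C\eps^2$, the claim follows.

Next, we have
$$
\boL\frac{w_k^2}2=|\nabla w_k|^2+(F,\nabla w_k)-\Div_\mu(w_kF).
$$
We integrate this identity against $G$. The left-hand side gives at most $\eps^2/2$,
because $0\le w_k^2\le\eps^2$. Using $|F|\le|\nabla w_k|/2$ and \eqref{eq:green}, we get
$$
\frac I2\le\frac{\eps^2}2+C\eps\,(I+\eps^2).
$$
So $I\le3\eps^2$ when $\eps$ is small. Finally, $w_k-\eps\phi$ vanishes on
$\partial D_k$, and Green's formula gives
$$
|w_k(x)-\eps\phi(x)|=\Big|\int_{D_k}(\nabla G,F)\,\dd\mu\Big|\le C\eps^2 .
$$

A subsequence of $w_k$ converges in $C^1_{loc}$ to a function $w$ with
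$|w-\eps\phi|\le C\eps^2$ and $|\nabla w|\le C\eps<\eta_0$. So $w$ solves
\eqref{eq:pert} with the original $Q$, and it is smooth by elliptic regularity. This
finishes the proof of Theorem~\ref{th:counter}.

\appendix

\section{Some computations}\label{app:a}

Let $\Sigma$ be the graph of $u$ in $E$. Its volume element is $W_u$ times that of $M$.
For a function $\chi$ on $M$, the gradient of $\chi\circ\pi$ is $\widetilde{\nabla\chi}$,
and its normal component is $-(X_u,\nabla\chi)$. Hence
\begin{equation}\label{eq:A1}
|\nabla_\Sigma\chi|^2=|\nabla\chi|^2-(X_u,\nabla\chi)^2 .
\end{equation}

Let $w$ be another function. We extend $N_u$ and $N_w$ by vertical translations. Then
$W_wN_w-W_uN_u=-\widetilde{\nabla(w-u)}$. Taking the scalar product with $N_w-N_u$ gives
\begin{equation}\label{eq:A2}
(X_w-X_u,\nabla(w-u))=\tfrac12(W_u+W_w)\,|N_w-N_u|^2 .
\end{equation}
We also have $(X_w-X_u,\nabla\chi)=-(N_w-N_u,\widetilde{\nabla\chi})$ and
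$(N_w-N_u,N_u)=-\frac12|N_w-N_u|^2$. Splitting $\widetilde{\nabla\chi}$ into its tangent
and normal parts, we obtain
\begin{equation}\label{eq:A3}
|(X_w-X_u,\nabla\chi)|\le|N_w-N_u|\,|\nabla_\Sigma\chi|
+\tfrac12|N_w-N_u|^2\,|\nabla\chi| .
\end{equation}

Now let $E$ be a product, and put $T=\xi-\nu N$. Since $\xi$ is parallel,
$\nabla_\Sigma\nu=-AT$. For a unit vector $e$ of $M$, the tangent vector of $\Sigma$ that
projects to $e$ is
$$
V=\frac{(X,e)}\nu\,T+\big(e+(X,e)N\big),
$$
and the second term is the tangent part of $e$. So
\begin{equation}\label{eq:A4}
|\overline\nabla_VN|=|AV|\le\frac{|\nabla_\Sigma\nu|}\nu+|A| .
\end{equation}

Finally, let $p=\nabla_\Sigma w$. Then $(T,p)=\nu(X_u,\nabla w)$, and \eqref{eq:A1} gives
$$
\nu^2W_{u+w}^2=(1+(T,p))^2+\nu^2|p|^2 .
$$
It follows that, for $|p|<1/2$,
$$
\int_M\big(W_{u+w}-W_u-(X_u,\nabla w)\big)=\int_\Sigma\nu^2\Phi(p)\,\dd A,
$$
where the integrals are taken over any bounded domain, and
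$$
\Phi(p)=\frac{|p|^2}{\sqrt{(1+(T,p))^2+\nu^2|p|^2}+1+(T,p)} .
$$
If $u$ solves \eqref{eq:cmc}, the Euler--Lagrange equation of the left-hand side is
\eqref{eq:cmc} for $u+w$. That of the right-hand side is \eqref{eq:pert}, with
$Q(p)=D\Phi(p)-p$. The function $\Phi$ is smooth in $(\nu,T,p)$, including at $\nu=0$,
and $\Phi=|p|^2/2+O(|p|^3)$. This gives the stated bounds on $Q$ when $\Sigma$ has
bounded geometry.

\section{Two barriers}\label{app:b}

\subsection{A barrier near a small ball}

We use the notation of Section~\ref{sec:half}. Let $r$ be the distance to the center of
$B$, and put $\beta=e^{-mr}-e^{-2mr_0}$. The linearization of \eqref{eq:cmc} at $u$,
applied to $\beta$, is
$$
\Div\big(\nu(\nabla\beta-(X,\nabla\beta)X)\big)
=e^{-mr}\Big(m^2\nu\big(1-(X,\nabla r)^2\big)+O(m)\Big).
$$
For large $m$, this is positive on a compact neighborhood of $\{r_0\le r\le2r_0\}$. So,
for small $t>0$, $u+t\beta$ is a subsolution there and $u-t\beta$ is a supersolution.

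Let $\psi$ be $u+t\beta$ on $B'\setminus B$ and $u$ outside $B'$. It is locally a maximum
of subsolutions, and it has the required properties when $t$ is small. The function
$2u-\psi$ is the supersolution needed in Remark~\ref{rem:below}.

\subsection{An invariant subsolution}

We use the notation of Section~\ref{sec:counter}, and we denote the metric of $\H^n$ by
$g$. Put $Z_\gamma=\nabla\log f_\gamma$ and $a_\gamma=(f/f_\gamma)^s$, so that
$\sum a_\gamma=1$. Since the Hessian of $f_\gamma$ is $f_\gamma g$, we have
$$
\nabla Z_\gamma=g-Z_\gamma\otimes Z_\gamma,\qquad|Z_\gamma|^2=1-f_\gamma^{-2}.
$$
Let $Z=\nabla\log f=\sum a_\gamma Z_\gamma$. Then $\nabla a_\gamma=sa_\gamma(Z-Z_\gamma)$,
and therefore
$$
\nabla Z=g-Z\otimes Z-(1+s)P,\qquad
P=\sum a_\gamma(Z_\gamma-Z)\otimes(Z_\gamma-Z)\ge0 .
$$
Put $y=1-|Z|^2=\tr P+\sum a_\gamma f_\gamma^{-2}$. By \eqref{eq:fcomp} and invariance,
$y\ge c_1^{s+2}f^{-2}$ on $\H^n$. Since $\tr P\le y$, we also have
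$$
\Div Z\ge n-1-sy,\qquad\nabla Z(Z,Z)\le|Z|^2y .
$$

Let $t=(\lambda f)^{-2}$ and $m=|Z|^2+t=1-(y-t)$, so that $X_{\lambda f}=Z/\sqrt m$. Since
$s<(n-3)/2$, we can choose $\lambda$ so large that
$$
t\le\Big(1-\frac{2s}{n-3}\Big)y,\qquad\text{that is,}\qquad sy\le\frac{n-3}2\,(y-t).
$$
From $\nabla t=-2tZ$, we get $(Z,\nabla m)\le2|Z|^2(y-t)\le2m(y-t)$. Hence
\begin{align*}
\sqrt m\,\Div X_{\lambda f}&=\Div Z-\frac{(Z,\nabla m)}{2m}\ge n-1-sy-(y-t)\\
&\ge(n-1)\Big(1-\frac{y-t}2\Big)\ge(n-1)\sqrt m .
\end{align*}
So $\lambda f$ is a subsolution of \eqref{eq:cmc} with $h=n-1$.

\end{document}
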